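\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\jac}{\operatorname{jac}}
\newcommand{\ep}{\operatorname{end}}

\title{Extremals of the action on general algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
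\maketitle

\begin{abstract}
The stationary points of the action on a homotopy class of paths are determined for every general algebroid $E$. They are the solutions of the Euler--Lagrange equations that satisfy an additional pointwise condition, which is void exactly for Lie algebroids. Where the anchors are compatible with the bracket, the condition says that the momentum annihilates a subbundle $J$ generated by the Jacobiator and the symmetric part of the bracket. Two paths are then homotopic if and only if their images in the Lie algebroid $E/J$ are. Necessary and sufficient conditions are obtained also for regular vakonomic constraints, and the Pontryagin Maximum Principle on almost Lie algebroids is strengthened.
\end{abstract}

\section{Introduction}

Lie algebroids appear in Lagrangian mechanics as what remains of a tangent bundle after a reduction by symmetries \cite{We}. The Euler--Lagrange equations make sense, however, on any \emph{general algebroid} \cite{GU,GGU}, whose bracket obeys the Leibniz rules only. Grabowska and Grabowski \cite{GG} gave these equations a variational meaning. They attached to each admissible path $\gamma$ a space $\cD_0(\gamma)$ of infinitesimal variations with fixed ends, and proved \cite[Theorem 4]{GG} that $\gamma$ solves the equations if and only if the differential of the action vanishes on $\cD_0(\gamma)$. For vakonomic constraints they showed that the existence of multipliers is sufficient for criticality.

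This principle is infinitesimal. It does not say which paths are extremal among the paths obtained from them by finite variations, that is, in their homotopy class. For Lie algebroids nothing is lost: the classes are the leaves of a foliation tangent to $\cD_0$ \cite{CF}, and Mart\'{\i}nez \cite{Mar} proved that the critical points of the action on them are the solutions of the Euler--Lagrange equations. Beyond Lie algebroids, the strongest result known to us is the Maximum Principle of Grabowski and J\'o\'zwikowski \cite{GJ,J1}. It gives necessary conditions for a minimum in a homotopy class on an almost Lie algebroid, and they have the same form as in the Lie case. The Jacobi identity shows up in \cite{J2}, where the second variation is defined for almost Lie algebroids and proved to be symmetric for Lie algebroids.

In this paper we show that, for every algebroid which is not Lie, these first-order conditions are incomplete, and we find the complete ones. We construct a distribution $\cJ$ on $E$, depending only on the algebroid, and prove (Theorem \ref{main}) that
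\[
\gamma\text{ is stationary in its class}\iff
\begin{cases}\gamma\text{ solves the Euler--Lagrange equations,}\\
\dd L\text{ annihilates }\cJ\text{ along }\gamma .\end{cases}
\]
No assumption is made on the algebroid or on the smooth Lagrangian $L$. The second condition can exclude all nontrivial motions, even those on which the second variation is positive (Example \ref{oct}).

The reason is that the distribution $\cD_0$ need not be involutive, so a homotopy class can have more directions than $\cD_0$. On the leaves of $M$ where the anchors are compatible with the bracket, we determine the classes exactly: they are the preimages of the homotopy classes of a quotient Lie algebroid (Theorem \ref{hom}). This covers all almost Lie algebroids, and all algebroids whose variations are tangent to the admissible paths \cite[Theorem 3]{GG}. As a consequence, the costate in the Maximum Principle of \cite{GJ} can be chosen in the dual of that quotient (Theorem \ref{pmp}). For regular vakonomic constraints on any algebroid we obtain necessary and sufficient conditions, both for the principle of \cite{GG} and for the principle on homotopy classes (Theorem \ref{vak}).

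Several ingredients are borrowed. Homotopies are generated by flows of complete lifts as in \cite{CF,Mar}. Producing new directions by brackets and by transport along flows is the idea behind the theorems of Chow, Ambrose--Singer and Sussmann \cite{Su}. The quotient of an almost Lie algebroid by the ideal generated by the Jacobiator occurs, for a different purpose, in \cite{KS}. Our ideal is in addition invariant under flows, which makes it nonlocal (Example \ref{mag}).

Section 2 introduces the quotient Lie algebroids. Section 3 contains the main theorem. Homotopy classes are described in Section 4, and Section 5 deals with constraints and optimal control.

\section{Algebroids and their Lie quotients}

Let $\tau:E\to M$ be a vector bundle, with coordinates $(x^a,y^i)$ given by a local basis $(e_i)$. An \emph{algebroid} structure \cite{GU} is a bilinear bracket of sections together with two anchors $\rho,\sigma:E\to\sT M$ such that
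\[
[fX,gY]=f\rho(X)(g)Y-g\sigma(Y)(f)X+fg[X,Y].
\]
We write $[e_i,e_j]=c^k_{ij}e_k$, $\rho(e_i)=\rho^a_i\pa_{x^a}$ and $\sigma(e_i)=\sigma^a_i\pa_{x^a}$. Unless stated otherwise, the sections $X,Y,Z$ have compact support. The vertical and the complete lift of $X$ are the vector fields
\[
X^v=X^k\pa_{y^k},\qquad
X^c=\sigma^a_jX^j\pa_{x^a}+\bigl(y^i\rho^a_i\pa_{x^a}X^k+c^k_{ij}y^iX^j\bigr)\pa_{y^k}
\]
on $E$. They satisfy
\begin{equation}\label{lifts}
[Z^v,X^v]=0,\qquad [Z^v,X^c]=[Z,X]^v .
\end{equation}

The flows of the complete lifts generate a group $H$ of vector bundle automorphisms $h$ of $E$, covering diffeomorphisms $\underline h$ of $M$. The orbits of $H$ in $M$ will be called \emph{leaves}. By the Orbit Theorem \cite{Su}, each leaf $O$ is an immersed submanifold whose tangent spaces are spanned by the vector fields $\underline h_*\sigma(X)$. We put $E_O=\tau^{-1}(O)$.

The failure of $E$ to be a Lie algebroid is measured by
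\begin{align*}
\sym(X,Y)&=[X,Y]+[Y,X],\\
\jac(Z,X,Y)&=[[Z,X],Y]-[[Z,Y],X]-[Z,[X,Y]],\\
R(X,Y)&=[X^c,Y^c]-[X,Y]^c .
\end{align*}
By (\ref{lifts}),
\begin{equation}\label{Rjac}
[Z^v,R(X,Y)]=\jac(Z,X,Y)^v .
\end{equation}

\begin{Definition}
The space $J_x\subset E_x$ is spanned by the values at $x$ of the sections $h_*\sym(X,Y)$ and $h_*\jac(Z,X,Y)$, $h\in H$. A leaf $O$ is \emph{compatible} if
\begin{equation}\label{comp}
\rho(Y)=\sigma(Y),\qquad \rho([Z,Y])=[\rho(Z),\sigma(Y)]
\end{equation}
at every point of $O$, for all $Y,Z$. For $e\in E_x$, with $x$ in the leaf $O$, we put
\[
\cJ_e=\begin{cases}\text{the vertical lift of $J_x$ at $e$}&\text{if $O$ is compatible,}\\
\sT_e(E_O)&\text{otherwise.}\end{cases}
\]
\end{Definition}

Clearly $J=0$ if and only if $E$ is a Lie algebroid. An \emph{almost Lie algebroid} is an algebroid with a skew-symmetric bracket, all of whose leaves are compatible.

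Fix an interval $I=[t_0,t_1]$. A \emph{path} is a measurable map $\gamma:I\to E$ with relatively compact image and with Lipschitz projection $x=\tau\circ\gamma$. It is \emph{admissible} if $\dot x=\rho(\gamma)$ almost everywhere (a.e.).

\begin{theo}\label{leaf}
If a leaf $O$ is not compatible, then $J_x=E_x$ for all $x\in O$. If $O$ is compatible, then:
\begin{itemize}
\item[(a)] the algebroid structure restricts to $E_O$, and $\rho(E_O)=\sT O$;
\item[(b)] $J_O$ is a subbundle of $\ker\rho$ and a two-sided ideal, and $A_O=E_O/J_O$ is a transitive Lie algebroid;
\item[(c)] on $E_O$, the vector field $R(X,Y)$ takes values in $\cJ$;
\item[(d)] an admissible path which meets $E_O$ is a path in $E_O$.
\end{itemize}
\end{theo}

\begin{proof}
The group $H$ preserves $J$ and is transitive on $O$, so $J_O$ has constant rank. Being spanned by smooth sections, it is a subbundle. The Leibniz rules give
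\begin{align*}
\sym(fX,Y)-f\sym(X,Y)&=\bigl(\rho(Y)-\sigma(Y)\bigr)(f)\,X,\\
\jac(Z,fX,Y)-f\jac(Z,X,Y)&=\bigl([\rho(Z),\sigma(Y)]-\rho([Z,Y])\bigr)(f)\,X .
\end{align*}
If (\ref{comp}) fails at a point, then $J=E$ at that point, hence along its leaf.

Let $O$ be compatible. Both anchors are tangent to $O$, so the bracket restricts to $E_O$, and $\rho$ is a homomorphism of brackets there. In coordinates on $O$ this gives
\begin{equation}\label{anch}
X^c(\rho^a_iy^i)=\rho^b_iy^i\,\pa_{x^b}(\rho^a_jX^j),
\end{equation}
so $\rho\circ h=\sT\underline h\circ\rho$ on $E_O$. Hence $\underline h_*\sigma(X)=\rho(h_*X)$, which proves (a).

The homomorphism $\rho$ kills $\sym$ and $\jac$, and $\ker\rho$ is $H$-invariant, so $J_O\subset\ker\rho$. Let $C$ be a section of $J_O$. Invariance under $H$ and (\ref{lifts}) show that $[C,X]$ is a section of $J_O$. So is $[X,C]=\sym(X,C)-[C,X]$, since $\sym$ is a tensor on $O$. As $\rho(C)=0$, both brackets are $C^\infty(O)$-linear in $X$. Thus $J_O$ is an ideal. The quotient bracket is skew-symmetric, and its Jacobiator is a tensor which vanishes by the definition of $J$. This is (b).

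On $E_O$ the field $R(X,Y)$ is linear and projects to zero. By (\ref{Rjac}), its value at $Z(x)$ is the vertical lift of $\jac(Z,X,Y)(x)$. This is (c).

For (d), write $\gamma(t)=y^i(t)Y_i(x(t))$ with finitely many sections $Y_i$ and bounded measurable $y^i$, and let $x(t_*)\in O$. The solution of $\dot z=y^i\sigma(Y_i)(z)$, $z(t_*)=x(t_*)$, is a Lipschitz path in $O$. Since $\sigma=\rho$ on $O$, it solves the same equation as $x$, so $z=x$.
\end{proof}

\section{Variational calculus}

Let $L:E\to\R$ be smooth and put $W_L(\gamma)=\int_IL(\gamma(t))\,\dd t$. Let $\gamma=(x,y)$ be admissible. Following \cite{GG}, a Lipschitz section $\zeta=f^je_j$ along $x$ defines the vector field
\[
\delta_\zeta\gamma=\sigma^a_jf^j\pa_{x^a}+\bigl(\dot f^k+c^k_{ij}y^if^j\bigr)\pa_{y^k}
\]
along $\gamma$. Those with $\zeta(t_0)=\zeta(t_1)=0$ form the space $\cD_0(\gamma)$.

Fix a linear connection on $E$ and denote by $D_t\zeta$ the vertical part of $\delta_\zeta\gamma$, regarded as a section along $x$. Locally $D_t\zeta=\dot f+\Gamma(t)f$ with $\Gamma$ bounded. On a compatible leaf, by Theorem \ref{leaf}(b), $D_t$ restricts to $J$-valued sections, and $\delta_\zeta\gamma=(D_t\zeta)^v$ for such sections.

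Let $\alpha=\alpha_a\dd x^a+p_k\dd y^k$ be a bounded measurable covector field along $\gamma$. We pair it with vector fields along $\gamma$ by integration over $I$. By the computation of \cite[Section 4]{GG} and the du Bois-Reymond lemma, $\alpha$ annihilates $\cD_0(\gamma)$ if and only if $p$ is a.e.\ equal to a Lipschitz path in $E^*$ with
\begin{equation}\label{EL}
\dot p_j=c^k_{ij}y^ip_k+\sigma^a_j\alpha_a .
\end{equation}
For $\alpha=\dd L$ these are the \emph{Euler--Lagrange equations}, and $p$ is the \emph{momentum}.

We now pass to finite variations. A \emph{generator} is a time-dependent section $X_t=\mathsf X(a(t),\cdot)$ with $X_{t_0}=X_{t_1}=0$. Here $\mathsf X$ is a smooth family of sections, parametrized by some $\R^N$ and supported in a fixed compact set, and $a:I\to\R^N$ is Lipschitz. The generator is \emph{smooth} if $a$ is smooth. Put
\[
V_X=X_t^c+(\dot X_t)^v .
\]
For a.e.\ $t$ this is a complete vector field on $E$. Its flow $\Fl^X_s$ is affine on the fibres, and its linear part is the flow of $X_t^c$. These flows generate a group $\cG$ which acts on paths, separately at each $t$. All objects built from finitely many generators depend smoothly on the bounded quantities $a(t),\dot a(t)$, which justifies the differentiations under the integral sign below.

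For admissible $\gamma$ we have $V_X\circ\gamma=\delta_\zeta\gamma$ with $\zeta(t)=X_t(x(t))$. Every element of $\cD_0(\gamma)$ arises in this way from a generator $\varphi^i(t)Y_i$, where $Y_1,\dots,Y_N$ are fixed sections spanning $E$ along $x$, and $\varphi$ is Lipschitz and vanishes at $t_0,t_1$.

\begin{Definition}
The \emph{homotopy class} of $\gamma$ is its $\cG$-orbit. A \emph{deformation} of $\gamma$ is a family
\[
\gamma_s=\Fl^{X_1}_{u_1(s)}\circ\dots\circ\Fl^{X_n}_{u_n(s)}(\gamma),
\]
with smooth functions $u_k$, such that $\gamma_0=\gamma$. The path $\gamma$ is \emph{stationary} if $\frac{\dd}{\dd s}W_L(\gamma_s)$ vanishes at $s=0$ for every deformation.
\end{Definition}

The numbers $u_k(0)$ need not be zero. A local extremum of $W_L$ in a homotopy class, for the uniform distance, is stationary. On compatible leaves our homotopy will turn out to be the usual one (Theorem \ref{hom}). On the other leaves the class may contain non-admissible paths, as anticipated in \cite{GG}.

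The velocities of deformations at $s=0$ form the vector space
\[
\cT(\gamma)=\operatorname{span}\{(g_*V_X)\circ\gamma\}\supset\cD_0(\gamma),
\]
where $g\in\cG$ and $X$ is a generator. Indeed, differentiating a deformation gives a combination of such fields, and $g\,\Fl^X_s\,g^{-1}(\gamma)$ has velocity $(g_*V_X)\circ\gamma$. To compute $\cT(\gamma)$ we use the following consequence of (\ref{lifts}), valid for generators $X,Y$:
\begin{equation}\label{Delta}
\Delta(X,Y):=[V_X,V_Y]-V_{[X,Y]}=R(X_t,Y_t)-\sym(X_t,\dot Y_t)^v .
\end{equation}

\begin{lem}\label{transport}
Let $O$ be a compatible leaf. Then $\cG$ preserves the set of admissible paths in $E_O$. For every $g\in\cG$ and every generator $X$ there is a generator $X'$ such that $g_*V_X-V_{X'}$ takes values in $\cJ$ on $E_O$.
\end{lem}

\begin{proof}
Let $\gamma_s=\Fl^Y_s(\gamma)$ cover $x_s$. By (\ref{anch}), both $\dot x_s(t)$ and $\rho(\gamma_s(t))$ solve the equation
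\[
\pa_sv=\rho(\dot Y_t)+\pa_x(\rho(Y_t))\,v
\]
along $s\mapsto x_s(t)$. They agree at $s=0$, so $\gamma_s$ is admissible.

The group $\cG$ preserves $\cJ$ on $E_O$, because its linear parts lie in $H$. By induction it is therefore enough to treat $g=\Fl^Y_s$. Define generators $X_s$ by $X_s^v=(\Fl^Y_s)_*X^v$, that is, by transporting $X_t$ with the flow of $Y_t^c$. By (\ref{lifts}), $\pa_sX_s=[X_s,Y]$. Hence
\[
\frac{\dd}{\dd s}(\Fl^Y_{-s})_*V_{X_s}
=(\Fl^Y_{-s})_*\bigl([V_Y,V_{X_s}]+V_{[X_s,Y]}\bigr)
=-(\Fl^Y_{-s})_*\Delta(X_s,Y),
\]
and so
\[
(\Fl^Y_s)_*V_X-V_{X_s}=\int_0^s(\Fl^Y_{s-r})_*\Delta(X_r,Y)\,\dd r .
\]
The integrand takes values in $\cJ$ by (\ref{Delta}) and Theorem \ref{leaf}(c).
\end{proof}

\begin{lem}\label{ann}
A bounded measurable covector field $\alpha$ along an admissible path $\gamma$ annihilates $\cT(\gamma)$ if and only if it satisfies (\ref{EL}) and $\alpha(t)$ annihilates $\cJ_{\gamma(t)}$ for a.e.\ $t$.
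\end{lem}

\begin{proof}
By Theorem \ref{leaf}(d), either $x$ lies in one compatible leaf, or it meets no compatible leaf. The conditions are sufficient in the first case by Lemma \ref{transport}. They are sufficient in the second case because every $g_*V_X$ is tangent to every $E_O$.

Suppose that $\alpha$ annihilates $\cT(\gamma)$. Then (\ref{EL}) holds. Let $\cG_\infty\subset\cG$ be generated by the flows of smooth generators. Let $\mathfrak a$ be the space of smooth time-dependent vector fields $N$ on $E$ such that
\[
\int_I\la\alpha,(g_*N)\circ\gamma\ran\,\dd t=0\qquad\text{for all }g\in\cG_\infty .
\]
This space is $\cG_\infty$-invariant and contains $V_X$ for every smooth generator $X$. Differentiating along flows, we get $[V_X,\mathfrak a]\subset\mathfrak a$. In particular, $\mathfrak a$ contains the fields (\ref{Delta}) for smooth generators.

Now let $X,Y,Z$ be time-independent and let $\varphi,\psi\in C_c^\infty((t_0,t_1))$. Then $\mathfrak a$ contains
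\[
\Delta(\varphi X,\psi Y)=\varphi\psi R(X,Y)-\varphi\dot\psi\sym(X,Y)^v .
\]
Taking $\psi=1$ near the support of $\varphi$, we get $\varphi R(X,Y)\in\mathfrak a$ for every $\varphi$. Taking $\psi=t$ there, we then get $\varphi\sym(X,Y)^v\in\mathfrak a$. The same two choices in
\[
[V_{\psi Z},\varphi R(X,Y)]=\varphi\psi[Z^c,R(X,Y)]+\varphi\dot\psi\jac(Z,X,Y)^v
\]
give $\varphi\jac(Z,X,Y)^v\in\mathfrak a$.

Let $h\in H$ be a product of flows of $X_1^c,\dots,X_n^c$, and take $\psi=1$ near the support of $\varphi$. The same product of flows of the $V_{\psi X_k}$ is an element $g\in\cG_\infty$ which equals $h$ for $t$ near that support. Since $\varphi$ is arbitrary,
\[
\la\alpha,(h_*C)^v\ran=0\quad\text{a.e., for } C=\sym(X,Y)\text{ and }C=\jac(Z,X,Y).
\]
Countably many of the sections $h_*C$ span $J$ at every point: for each $k$, cover the open set $\{\dim J\ge k\}$ by countably many open sets on each of which some $k$ of these sections are independent. Thus $\alpha(t)$ annihilates the vertical lift of $J$ for a.e.\ $t$. This settles the compatible case.

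In the other case $J=E$ along $x$, so $\alpha$ kills vertical vectors a.e. With $g$ as above,
\[
g_*V_{\varphi X}=\varphi\,h_*X^c+\dot\varphi\,(h_*X)^v ,
\]
whence $\la\alpha,h_*X^c\ran=0$ a.e. The field $h_*X^c$ projects to $\underline h_*\sigma(X)$, and countably many of these projections span the tangent spaces of all leaves. So $\alpha(t)$ annihilates $\cJ_{\gamma(t)}$ for a.e.\ $t$.
\end{proof}

Applying the lemma to $\alpha=\dd L$, we arrive at the main result.

\begin{theo}\label{main}
Let $E$ be any algebroid and $L$ any smooth Lagrangian. An admissible path $\gamma$ is stationary in its homotopy class if and only if it solves the Euler--Lagrange equations and $\dd L$ annihilates $\cJ$ a.e.\ along $\gamma$. Explicitly:
\begin{itemize}
\item[(a)] A path over a compatible leaf is stationary if and only if it solves the Euler--Lagrange equations and its momentum $p(t)$ annihilates $J_{x(t)}$ for one, and then for every, $t\in I$.
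\item[(b)] Any other admissible path is stationary if and only if, for a.e.\ $t$, the point $\gamma(t)$ is critical for the restriction of $L$ to $E_O$, where $O$ is the leaf through $x(t)$.
\end{itemize}
Every admissible local extremum of $W_L$ in its homotopy class satisfies these conditions.
\end{theo}

\begin{proof}
Only the explicit forms remain to be checked. In (a), let $\zeta$ be a $J$-valued solution of $D_t\zeta=0$. Since $\sigma(\zeta)=0$, equation (\ref{EL}) shows that $\la p,\zeta\ran$ is constant. Such $\zeta$ span $J$ along $x$, so the condition on $p$ propagates. In (b), the condition on $\cJ$ gives $p=0$ and $\sigma^a_j\pa_{x^a}L=0$, so it implies (\ref{EL}).
\end{proof}

\begin{cor}
An algebroid is a Lie algebroid if and only if, for every Lagrangian, all solutions of the Euler--Lagrange equations are stationary.
\end{cor}

\begin{proof}
For a Lie algebroid $\cJ=0$. Otherwise $J_x\ne0$ for some $x$. Choose $L$ with nondegenerate fibre Hessian, whose fibre derivative at $0\in E_x$ does not annihilate $J_x$. The local solution starting at that point is not stationary.
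\end{proof}

\begin{ex}\label{mag}
Let $M$ be a connected Riemannian manifold with a 2-form $\beta$, and let $E=\sT M\oplus\R$ with
\[
[(X,f),(Y,g)]=\bigl([X,Y],\,X(g)-Y(f)+\beta(X,Y)\bigr).
\]
This is an almost Lie algebroid with one leaf, and its Jacobiator is $\dd\beta$ up to sign. For $L(v,w)=\frac12|v|^2+\frac12w^2$ the Euler--Lagrange equations describe a particle of constant charge $w$ in the magnetic field $\beta$. If $\dd\beta=0$, all these motions are stationary. If $\dd\beta\neq0$ at some point, then $J=M\times\R$ everywhere. Only the uncharged motions are then stationary, even among trajectories which stay far from the support of $\dd\beta$.
\end{ex}

\begin{ex}
Let $E\ne\sT M$ be a bracket-generating distribution on a connected Riemannian manifold, with the orthogonally projected bracket \cite[Example 2]{GG}. Then $M$ is a single incompatible leaf. For the kinetic Lagrangian the Euler--Lagrange equations describe the nonholonomic motions, but only the states of rest are stationary.
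\end{ex}

We shall need one more construction. Given finitely many fields $\xi_k=(g_{k*}V_{X_k})\circ\gamma$, and $Y_i$ as above, put
\begin{equation}\label{Psi}
\Psi(\varphi,u)=\Fl_1^{\varphi^iY_i}\circ\prod_{k=1}^n\bigl(g_k\,\Fl^{X_k}_{u_k}\,g_k^{-1}\bigr)(\gamma).
\end{equation}
Here $u\in\R^n$, and $\varphi$ runs through the Banach space of Lipschitz maps $I\to\R^N$ vanishing at $t_0,t_1$. The point $\Psi(\varphi,u)(t)$ is a smooth function of $\varphi(t)$, $\dot\varphi(t)$, $u$ and of a bounded measurable parameter. Thus $\Psi$ is smooth for the uniform norm. It takes values in the class of $\gamma$, and its differential at the origin has image $\cD_0(\gamma)+\operatorname{span}\{\xi_k\}$.

We shall apply to $\Psi$ the theorem of Lyusternik \cite{IT}: if a $C^1$-map of Banach spaces has a surjective differential at a point, then it maps neighbourhoods of that point onto neighbourhoods of its image, and every vector in the kernel of the differential is the velocity of a curve in the level set.

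\section{Homotopy classes}

In this section $O$ is a compatible leaf, $J=J_O$, $A=A_O$, and a bar denotes the projection $E_O\to A$. An \emph{integral curve of $\cD_0$} is a family $\gamma_s$ of admissible paths, piecewise $C^1$ in $s$ for the uniform norm, with $\pa_s\gamma_s\in\cD_0(\gamma_s)$. For a Lie algebroid this is the notion of homotopy of \cite{CF}, written for measurable paths.

We begin with a local model. Let $x$ be the projection of an admissible path in $E_O$. A tubular neighbourhood of the graph of a nearby smooth curve gives an open set $U\subset\R\times O$ containing the graph of $x$, and a diffeomorphism $U\simeq I'\times B$ preserving $t$. Here $I'\supset I$ is an open interval and $B$ is a ball.

A transitive Lie algebroid over a contractible manifold $U$ is isomorphic to a trivial one, $\sT U\oplus(U\times\mathfrak g)$ \cite[Section 8.2]{Mac}. Apply this to the restriction of $\sT\R\times A$ to $U$. Put $Q=U\times G$, where $G$ is the simply connected Lie group of $\mathfrak g$. Left translations identify $\sT_qQ$ with $\R\oplus A_x$ for $q$ over $(t,x)$. Write $T$ for the vector field corresponding to $\pa_t$, and $a^Q$ for the vector corresponding to $a\in A_x$. The vectors $a^Q$ fill the tangent spaces of the slices $Q_t\simeq B\times G$, and for sections of $A$,
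\begin{equation}\label{Q}
[X^Q,Y^Q]=[X,Y]^Q,\qquad [T,X^Q]=0 .
\end{equation}

Let $\cP$ be the set of admissible paths in $E_O$ whose projection starts at $x(t_0)$ and has its graph in $U$. Choose a splitting $E_O=A\oplus J$ and a trivialization of $J$ over $U$. An element of $\cP$ then consists of a Lipschitz path in $B$ with a given initial point, an element of $L^\infty(I,\mathfrak g)$, and an element $w\in L^\infty(I,\R^r)$, where $r$ is the rank of $J$. So $\cP$ is an open subset of an affine Banach space.

Each $\gamma\in\cP$ has a lift $q:I\to Q$, defined by
\[
\dot q=T+\bar\gamma^Q,\qquad q(t_0)=(t_0,x(t_0),1).
\]
This identifies $\cP$ with the manifold of pairs $(q,w)$, where $q$ is any Lipschitz path with this initial point and with $q(t)\in Q_t$. The map $\ep(\gamma)=q(t_1)$ is therefore a smooth submersion $\cP\to Q_{t_1}$. Its fibres are connected, because $B\times G$ is simply connected.

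\begin{lem}\label{fibre}
Each fibre $\cM$ of $\ep$ lies in a single homotopy class.
\end{lem}

\begin{proof}
Let $\gamma\in\cM$, now with projection $x$. We first compute $\sT_\gamma\cM$. A vector $\xi\in\sT_\gamma\cP$ induces a variation $\eta^Q$ of the lift $q$, where $\eta$ is a Lipschitz section of $A$ along $x$ with $\eta(t_0)=0$. Every such $\eta$ occurs. Linearizing the equation for $q$ and using (\ref{Q}), we find that the image of $\xi$ in $\sT A$ is $\delta_\eta\bar\gamma$. This determines $\eta$, and
\begin{equation}\label{dend}
\dd\ep(\xi)=\eta(t_1)^Q .
\end{equation}
Lift $\eta$ to a section $\zeta$ of $E$ with $\zeta(t_0)=0$. Then $\xi-\delta_\zeta\gamma$ is the vertical lift of a bounded $J$-valued section. All such vertical lifts are tangent to $\cM$, and each equals $\delta_{\zeta'}\gamma$ for a $J$-valued $\zeta'$ with $\zeta'(t_0)=0$, found by solving a linear equation. It follows that
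\[
\sT_\gamma\cM=\{\delta_\zeta\gamma:\ \zeta(t_0)=0,\ \zeta(t_1)\in J\}.
\]
The map $\pi:\delta_\zeta\gamma\mapsto\zeta(t_1)$ is a well-defined surjection of this space onto $J_{x(t_1)}$, with kernel $\cD_0(\gamma)$. By Lemma \ref{transport}, $\cT(\gamma)\subset\sT_\gamma\cM$.

Next we show that $\cT(\gamma)=\sT_\gamma\cM$. Suppose that $p_1\in E^*_{x(t_1)}$ annihilates $\pi(\cT(\gamma))$. Let $p(t)$ be the solution of the adjoint equation, defined by $p(t_1)=p_1$ and $\frac{\dd}{\dd t}\la p,\zeta\ran=\la p,D_t\zeta\ran$ for all $\zeta$. Let $\alpha(t)$ be $p(t)$ composed with the vertical projection. Then
\[
\int_I\la\alpha,\delta_\zeta\gamma\ran\,\dd t=\la p_1,\zeta(t_1)\ran\qquad\text{whenever }\zeta(t_0)=0,
\]
so $\alpha$ annihilates $\cT(\gamma)$. By Lemma \ref{ann}, $p(t)$ annihilates $J$ a.e., and by continuity $p_1$ annihilates $J_{x(t_1)}$. Hence $\pi(\cT(\gamma))=J_{x(t_1)}$, which proves the claim.

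We can thus choose $\xi_1,\dots,\xi_r$ in (\ref{Psi}) so that the differential of $\Psi$ at the origin has image $\sT_\gamma\cM$. By Lemma \ref{transport}, $\Psi$ maps a small ball into $\cP$. Consider the curves $s\mapsto\Psi(0,su)$ and $s\mapsto\Psi(s\varphi,u)$. At each point $\gamma'$ of these curves the velocity lies in $\cT(\gamma')$, hence in the kernel of $\dd\ep$. So $\Psi$ maps the ball into $\cM$.

By Lyusternik's theorem, the class of $\gamma$ contains a neighbourhood of $\gamma$ in $\cM$. This holds at every point of the connected manifold $\cM$, and the lemma follows.
\end{proof}

\begin{theo}\label{hom}
For admissible paths $\gamma_0,\gamma_1$ over a compatible leaf $O$ the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma_0$ and $\gamma_1$ are homotopic;
\item[(ii)] $\gamma_0$ and $\gamma_1$ are joined by an integral curve of $\cD_0$ in $E_O$;
\item[(iii)] $\bar\gamma_0$ and $\bar\gamma_1$ are joined by an integral curve of $\cD_0$ in the Lie algebroid $A_O$.
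\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{transport}, the flows of generators give integral curves of $\cD_0$, so (i) implies (ii). The projection maps $\delta_\zeta\gamma$ to $\delta_{\bar\zeta}\bar\gamma$, so (ii) implies (iii).

Let $\bar\gamma_s$ be as in (iii), and let $\iota:A\to E_O$ be a splitting. The paths $\iota\bar\gamma_s$ are admissible and have the same initial base point. Locally in $s$ they lie in one space $\cP$, and by (\ref{dend}) in one fibre of $\ep$. By Lemma \ref{fibre} they are all homotopic. Finally, for $i=0,1$ the paths $\gamma_i$ and $\iota\bar\gamma_i$ have the same lift $q$, so they are homotopic as well.
\end{proof}

For convex Lagrangians the theorem reduces the whole minimization problem to a Lie algebroid. Suppose that on each fibre $L$ has a positive definite Hessian and tends to $+\infty$. Then $L$ has a unique minimum point $\varsigma(a)$ on the affine fibre of $E_O\to A$ over $a$. It is characterized by the condition that the fibre derivative of $L$ annihilates $J$, and it depends smoothly on $a$ by the Implicit Function Theorem. Put $\bar L=L\circ\varsigma$.

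\begin{cor}
For such $L$, an admissible path $\gamma$ in $E_O$ minimizes $W_L$ in its class if and only if $\gamma=\varsigma\circ\bar\gamma$ a.e.\ and $\bar\gamma$ minimizes $W_{\bar L}$ in its class in $A_O$.
\end{cor}

\begin{proof}
The class of $\gamma$ is the full preimage of the class of $\bar\gamma$, and $L(e)\ge\bar L(\bar e)$, with equality only for $e=\varsigma(\bar e)$.
\end{proof}

\begin{ex}\label{oct}
Let $E=\R^7$, over a point, with the octonionic cross product, and let $L=\frac12|y|^2$. The solutions of the Euler--Lagrange equations are the constant paths $\gamma=y$. For a generator $f$, Wirtinger's inequality gives
\[
\frac{\dd^2}{\dd s^2}\Big|_{s=0}W_L(\Fl^f_s\gamma)=\int_I\la\dot f+y\times f,\dot f\ran\,\dd t
\ \ge\ \Bigl(1-\frac{|y|(t_1-t_0)}{\pi}\Bigr)\int_I|\dot f|^2\,\dd t .
\]
So on short intervals the second variation is positive in every direction of $\cD_0$. However, the algebra is simple and not Lie, so $J=E$. By Theorem \ref{hom} all paths are homotopic, in particular $\gamma$ and $(1-s)\gamma$. No nonzero solution is a local extremum, on any interval.
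\end{ex}

\section{Constraints}

We return to an arbitrary algebroid. A \emph{regular constraint} is a set $S=\{\Phi=0\}\subset E$, where $\Phi:E\to\R^m$ is smooth and its fibre derivative is surjective at every point of $S$.

\medskip\noindent
\textbf{1. Vakonomic constraints -- stationary paths.}
Let $\gamma$ be an admissible path in $S$. For $\mu\in L^\infty(I,\R^m)$ put
\[
\alpha_\mu=\dd L-\mu_l\,\dd\Phi^l\qquad\text{along }\gamma .
\]
Equation (\ref{EL}) for $\alpha_\mu$ is the \emph{vakonomic Euler--Lagrange equation} of \cite{GG}. The ``if'' part of (a) below is proved in \cite{GG}, and (a) is known for $E=\sT M$ \cite{GMM}; see also \cite{IMMS} for Lie algebroids. We do not assume that $\gamma$ is nonsingular.

\begin{theo}\label{vak}
Let $S$ be a regular constraint in an algebroid, and $\gamma$ an admissible path in $S$.
\begin{itemize}
\item[(a)] $\dd W_L$ vanishes on all elements of $\cD_0(\gamma)$ tangent to $S$ if and only if some $\alpha_\mu$ satisfies (\ref{EL}).
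\item[(b)] $\dd W_L$ vanishes on all elements of $\cT(\gamma)$ tangent to $S$ if and only if some $\alpha_\mu$ satisfies (\ref{EL}) and annihilates $\cJ$ a.e.
\end{itemize}
In both cases, if $\gamma$ is of class $C^1$, then so is $\mu$.
\end{theo}

\begin{proof}
Let $\cW$ be $\cD_0(\gamma)$ in case (a) and $\cT(\gamma)$ in case (b). For a vector field $\xi$ along $\gamma$ put $\ell(\xi)=\int_I\la\dd L,\xi\ran\,\dd t$ and $P\xi=\la\dd\Phi,\xi\ran$. By (\ref{EL}) and Lemma \ref{ann}, we have to show that $\ell$ vanishes on $\cW\cap\ker P$ if and only if $\ell(\xi)=\int_I\mu\cdot P\xi\,\dd t$ on $\cW$ for some $\mu$. One implication is trivial.

For the other, write $P\delta_\zeta\gamma=P_1D_t\zeta+P_0\zeta$. The coefficients are bounded, and $P_1$, the fibre derivative of $\Phi$, has a bounded measurable right inverse $P_1^+$. For $\nu\in L^\infty(I,\R^m)$ let $K\nu$ be the solution of
\[
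D_t\zeta=P_1^+(\nu-P_0\zeta),\qquad\zeta(t_0)=0,
\]
and put $\kappa(\nu)=(K\nu)(t_1)$. Then $P\delta_{K\nu}\gamma=\nu$. By variation of constants and Fubini's theorem, the functional $\nu\mapsto\ell(\delta_{K\nu}\gamma)$ and the components of $\kappa$ are integrals of $\nu$ against bounded functions.

If $\xi\in\cW$ and $\kappa(P\xi)=0$, then $\delta_{KP\xi}\gamma\in\cD_0(\gamma)$, so $\xi-\delta_{KP\xi}\gamma\in\cW\cap\ker P$. Thus the functional $\xi\mapsto\ell(\xi)-\ell(\delta_{KP\xi}\gamma)$ on $\cW$ vanishes on the kernel of the finite-rank map $\kappa\circ P$. Hence there is $c\in E^*_{x(t_1)}$ with
\[
\ell(\xi)=\ell(\delta_{KP\xi}\gamma)+\la c,\kappa(P\xi)\ran,\qquad\xi\in\cW .
\]
The right-hand side has the required form.

Finally, let $\gamma$ be $C^1$. The path $p=\pa_yL-\mu_l\pa_y\Phi^l$ is Lipschitz, so $\mu$ is Lipschitz by regularity. Then (\ref{EL}) shows that $p$ is $C^1$, and so is $\mu$.
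\end{proof}

\medskip\noindent
\textbf{2. Vakonomic constraints -- extrema.}
A vector tangent to $S$ need not be the velocity of a family of paths in $S$, so an abnormal multiplier has to be allowed.

\begin{theo}
Let an admissible path $\gamma$ be a local extremum of $W_L$, for the uniform distance, among the paths of its homotopy class which lie in a regular constraint $S$. Then there are $\mu_0\in\{0,1\}$ and $\mu\in L^\infty(I,\R^m)$, not both zero, such that $\mu_0\,\dd L-\mu_l\,\dd\Phi^l$ satisfies (\ref{EL}) and annihilates $\cJ$ a.e.
\end{theo}

\begin{proof}
We keep the notation of the last proof. The space $P\cD_0(\gamma)$ contains $\ker\kappa$, so it has finite codimension in $L^\infty(I,\R^m)$.

If $P\cT(\gamma)$ is a proper subspace, it is annihilated by a nonzero functional $\la c,\kappa(\cdot)\ran$. This functional is the integral against some $\mu\neq0$, and Lemma \ref{ann} gives the claim with $\mu_0=0$.

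Otherwise, let $\xi\in\cT(\gamma)\cap\ker P$. Choose the $\xi_k$ in (\ref{Psi}) so that their span contains $\xi$ and $\Phi\circ\Psi$ has a surjective differential at the origin. By Lyusternik's theorem, $\xi$ is the velocity of a curve of paths lying both in $S$ and in the class of $\gamma$. So $\ell(\xi)=0$, and Theorem \ref{vak}(b) gives the claim with $\mu_0=1$.
\end{proof}

\medskip\noindent
\textbf{3. The Maximum Principle.}
On compatible leaves, constraints given by an arbitrary control set can be treated as well. Let $\mathcal U\subset\R^d$. Let $F:M\times\mathcal U\to E$ be a family of sections and $L:M\times\mathcal U\to\R$ a cost, both continuous together with their first derivatives in $x$. A \emph{controlled pair} $(x,u)$ consists of a measurable control $u$, with values in a compact subset of $\mathcal U$, and a path $x$ such that the \emph{trajectory} $F(x(t),u(t))$ is admissible.

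\begin{theo}\label{pmp}
Let $(x,u)$ be a controlled pair over a compatible leaf. Suppose that it minimizes $\int_IL(x,u)\,\dd t$ among the controlled pairs with homotopic trajectories. Then there are a constant $p_0\le0$ and a Lipschitz path $p$ in $E^*$ over $x$, with $(p_0,p(t))\ne0$ for all $t$, such that for $\mathcal H(x,p,u)=\la p,F(x,u)\ran+p_0L(x,u)$ we have a.e.
\[
\dot p_j=c^k_{ij}F^ip_k-\rho^a_j\frac{\pa\mathcal H}{\pa x^a},\qquad
\mathcal H(x,p,u)=\max_{v\in\mathcal U}\mathcal H(x,p,v),
\]
and moreover
\begin{equation}\label{new}
p(t)\ \text{ annihilates }\ J_{x(t)}\qquad\text{for all }t\in I .
\end{equation}
\end{theo}

\begin{proof}
Take the local model of Section 4 along $x$, and the control system
\[
\dot q=T+\bar F(x,u)^Q
\]
on $Q$. Let $q$ be the lift of the given trajectory. By Lemma \ref{fibre}, every solution of this system with the same end-points as $q$ projects to a controlled pair with a homotopic trajectory. So $q$ solves a classical non-autonomous optimal control problem on $B\times G$, with fixed time and fixed end-points.

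The classical Maximum Principle \cite{PBGM,AS} gives $p_0\le0$ and a Lipschitz path $\lambda(t)\in\sT^*_{q(t)}Q_t$, with $(p_0,\lambda(t))\neq0$, which has two properties. First, $u(t)$ maximizes $\la\lambda,\bar F(x,\cdot)^Q\ran+p_0L(x,\cdot)$ a.e.; we have dropped a term coming from $T$, which does not depend on the control. Second, the adjoint equation holds. For any vector field $N$ tangent to the slices, and with the control frozen at $u(t)$, it reads
\[
\frac{\dd}{\dd t}\la\lambda,N\ran=\la\lambda,[T+\bar F^Q,N]\ran-p_0N(L).
\]

Define $p$ by $\la p,e\ran=\la\lambda,\bar e^{\,Q}\ran$. Then (\ref{new}), nontriviality and the maximum condition hold. Take $N=\bar e_j^{\,Q}$, and use (\ref{Q}) together with
\[
[F,e_j]=\bigl(c^k_{ij}F^i-\rho^a_j\pa_{x^a}F^k\bigr)e_k .
\]
The adjoint equation becomes the stated equation for $p_j$.
\end{proof}

\medskip\noindent
\textbf{Remark.}
The theorem of \cite{GJ} assumes a skew-symmetric bracket and does not contain (\ref{new}). There the time interval is free, and reparametrized trajectories count as homotopic. In that setting, apply Theorem \ref{pmp} to $vF$ and $vL$, with an additional control $v\in[\frac12,2]$. The maximum at $v=1$ gives the condition $\mathcal H=0$ of \cite{GJ}, now together with (\ref{new}).

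The gain is strict. In Example \ref{oct}, with $F=u\in\R^7$ and fixed time, every constant control satisfies the conditions other than (\ref{new}). Condition (\ref{new}) forces $p=0$, and leaves only the true minimizer $u=0$.

\end{document}
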